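# Perturbation independence and faithfulness in dynamic Bayesian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causal discovery from time series usually assumes faithfulness: the conditional independences of a process are exactly those that d-separation reads off its unrolled graph. For ordinary Bayesian networks, almost all parameters are faithful. The classical proofs choose the parameters of each node separately, so they do not apply when the same parameters are reused at every time step. For discrete dynamic Bayesian networks, it has been open whether d-separation is even complete. We approach this question through universal perturbation independence, that is, independence that survives every change of the shared parameters.

We prove that d-separation is complete for dynamic Bayesian networks over arbitrary fixed finite domains, and that almost all of these networks are faithful to the entire unrolled graph. One explicit rule is faithful to every directed acyclic graph: a node takes the value 1 with probability 2/3 if all its parents do, and with probability 1/3 otherwise. For linear autoregressions with noise from a class containing all finite Gaussian mixtures, almost all coefficients are faithful provided that the noise is not Gaussian. This exception is necessary: a stationary univariate Gaussian autoregression has faithful coefficients if and only if its lags are $d,2d,\dots,kd$ for some $d$ and $k$.

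## 1 Introduction

**Graphical models.** A *Bayesian network* describes a joint distribution by a directed acyclic graph (DAG) and one conditional distribution per node. A *dynamic Bayesian network* (DBN) does the same for a process in time [11]. Its graph repeats a finite pattern indefinitely, and all copies of a variable use the same conditional distribution. Hidden Markov models and vector autoregressions are special cases.

**Faithfulness.** The graphical criterion of *d-separation* is sound: it implies conditional independence [20]. It is also *complete*: an independence that holds for all parameters is a d-separation [8]. Spirtes, Glymour and Scheines [19] for linear Gaussian networks, and Meek [12] for discrete ones, proved more. Almost every choice of parameters is *faithful*, meaning that it has no independences besides the d-separations. These theorems are the standard justification for the faithfulness assumption, which is also made by discovery algorithms for time series such as PCMCI [16].

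**Shared parameters.** The classical proofs create a dependence by keeping one connecting path and switching off the other edges. In a DBN, switching on an edge also switches on all its translates in time. Moreover, the time-invariant parameters form a null set among all parameters, so the classical theorems say nothing about them. Aghamov, Baier, Ouaknine, Piribauer, Vahanwala and Vialard [1] prove that d-separation is sound for discrete DBNs and raise the question of its completeness. To our knowledge, this question has remained open.

**Perturbation independence.** Fatmi, Kiefer, Main and Parker [7] overcome a similar difficulty for labelled Markov chains, where one transition may be used at many time steps. They show that two states are equivalent under all small perturbations of the probabilities exactly when they are equivalent under all perturbations, even time-varying ones, and they characterise this in the support graph. Their key idea is to take a *shortest* witness in the graph and perturb slightly. Shorter observations do not react to the perturbation, so nothing cancels the witness.

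We carry this idea over to conditional independence, where the witnesses are active walks. A new obstacle appears: two shortest witnesses may have opposite signs.

```
  +----------------------------+
  |                            v
X(-1) --> X(0) --> [X(1)] --> X(2) --> [X(3)]
           |                             ^
           +-----------------------------+
```
*Figure 1. Part of the graph of $X_t=\alpha X_{t-1}+\beta X_{t-3}+N_t$. Brackets mark the conditioning set.*

Consider $X_0$ and $X_2$ given $X_1$ and $X_3$ in Figure 1. They are connected through the common cause $X_{-1}$ and through the common effect $X_3$. Each connection uses one edge of weight $\alpha$ and one of weight $\beta$. With Gaussian noise, the variables turn out to be conditionally independent for *all* stable $(\alpha,\beta)$. We show that, on any graph, no such identity holds for discrete variables or for regular non-Gaussian noise.

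**Contributions.** First, we exhibit a family of binary networks every member of which is faithful, on every DAG (Theorem 5). Second, we deduce that d-separation is complete for discrete DBNs and that almost all of them are faithful (Theorem 6). This answers the question of [1]. It holds for initialised and for stationary processes, and for any pattern of table sharing in a finite network. Third, we compute the contribution of the shortest witnesses in linear models (Lemma 8) and obtain the same conclusions for regular non-Gaussian noise (Theorem 9). Finally, we determine which univariate Gaussian autoregressions can be faithful (Theorem 11). Table 1 gives an overview.

| Model with shared parameters | Is d-separation complete? | Faithful parameters |
|---|---|---|
| Finite domains | Yes | Almost all, one explicit (Thm. 6) |
| Linear, regular non-Gaussian noise | Yes | Almost all (Thm. 9) |
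| Linear, Gaussian noise | Not in general | Possibly none (Thm. 11) |

*Table 1. Completeness and faithfulness by model class.*

**Related work.** Boeken, Forré and Mooij [6] extend the theorems of [12, 19] to many further classes of finite networks without shared parameters. For exponential families, they reduce typicality to the existence of one faithful parameter. That existence is the main difficulty here. Boege, Kubjas, Misra and Solus [5] study finite Gaussian networks with sharing. They prove generic faithfulness when only coefficients or only variances are shared, and show that it can fail when both are. A DBN shares both.

González-Pérez [9, Theorem 4] states that a vector autoregression with randomly drawn coefficients is almost surely faithful to its unrolled graph, arguing through conditional covariances. Theorem 11 shows that, with Gaussian noise, this conclusion cannot hold for all graphs. Reiter, Wahl, Gerhardus and Runge [15] characterise separation between entire component processes through the spectral density, whereas our queries concern individual time points.

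Several ingredients are borrowed. The comparison of fixed and step-dependent choices in [7] has a precursor in Kiefer and Tang [10]. The non-strict inequality behind Theorem 5 is a directed site version of a percolation inequality of van den Berg and Kahn [4] (see also [3]). Our contribution there is that equality holds exactly under d-separation. The proof of Lemma 8 uses the standard expansion of a logarithm into connected diagrams. The time reversibility of Gaussian autoregressions is classical [21], and non-Gaussianity is a known means of breaking such symmetries [2, 18].

**Outline.** Section 2 fixes terminology. Section 3 defines the models and reduces faithfulness to completeness. Section 4 treats discrete networks and Section 5 linear ones. Section 6 lists what remains open. Proofs that are deferred or only sketched in the main text are given in full in the appendices.

## 2 Preliminaries

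**Graphs.** An *ordered DAG* has as its node set $V$ a finite or infinite interval of $\mathbb Z$. Every edge $u\to v$ satisfies $u<v$, and the in-degrees are bounded by some $\Delta$. Every finite DAG can be numbered in this way. We write $\mathrm{pa}(v)$ for the set of parents of $v$.

**Active walks.** A *walk* of length $k\ge0$ is a sequence $v_0,\dots,v_k$ in which consecutive nodes are adjacent. Nodes may repeat. An interior position is a *collider* if both its edges point towards it, and a *fork* if both point away from it. The walk is *active given* $C$ if its endpoints are outside $C$ and each interior position is a collider exactly when its node is in $C$.

A *query* is a triple $(A,B,C)$ of disjoint finite sets of nodes with $A,B\neq\emptyset$. It is *d-separated* if no walk from $A$ to $B$ is active given $C$. This is a standard equivalent form of the definition by paths [17].

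**Independence.** A query is *independent* under a law of $(X_v)_{v\in V}$ if $X_A$ and $X_B$ are conditionally independent given $X_C$. Suppose that $X_{A\cup B\cup C}$ has a positive mass function or a positive continuous density $p$. Then independence means that, for all arguments,

$$p(x_A,x_B,x_C)\,p(x'_A,x'_B,x_C)=p(x_A,x'_B,x_C)\,p(x'_A,x_B,x_C).\tag{1}$$

In a finite Bayesian network, every d-separated query is independent [20]. A law is *faithful* if its independent queries are exactly the d-separated ones. A query need not mention every node, so this definition covers hidden variables.

## 3 Perturbation independence problems

A *template* is an ordered DAG in which each node has a *type* from a finite set and an ordered list of its parents. Nodes of the same type have equally many parents. We consider two kinds.

- In a *rooted* template, $V$ is bounded below. This covers finite networks with shared parameters. It also covers the DBNs of [1], where each variable has one type for the initial slice and one for all later slices.
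- In a *stationary* template with $n$ variables, $V=\mathbb Z$ and the type of $v$ is $v\bmod n$. The parent list of $v+n$ is that of $v$ shifted by $n$. Node $v$ belongs to time slice $\lfloor v/n\rfloor$. Arbitrary lags and instantaneous edges are allowed.

**Discrete models.** Each node has a domain $\{1,\dots,d_v\}$ with $d_v\ge2$. Nodes of the same type have the same domain and the same list of parent domains. A parameter $\theta$ assigns a strictly positive conditional probability table to each type. Dropping one entry per row makes the parameter set $\Theta$ an open convex subset of a Euclidean space. The law $\mathbb P_\theta$ is the one under which each $X_v$, given all earlier variables, follows the table of its type.

**Linear models.** A probability density $\rho$ on $\mathbb R$ is *regular* if it is positive, has mean zero, and extends to an entire function satisfying

$$|\rho(x+iy)|\le K\exp(Ky^2-x^2/K)$$

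for some $K>0$. Every centred finite mixture of non-degenerate Gaussians is regular. A regular density has sub-Gaussian tails and, by Cauchy's estimates, bounded derivatives of every order.

Fix a regular density for each type. Let the $N_v$ be independent, where $N_v$ has the density $\rho_v$ of its type and variance $\sigma_v^2$. A parameter $\theta$ assigns a coefficient to each type and position in the parent list. The model is

$$X_v=\sum_{u\in\mathrm{pa}(v)}\theta_{vu}X_u+N_v,\qquad\text{with solution}\qquad X_v=\sum_u M_{vu}N_u .$$

Here $M_{vu}$ is the sum, over the directed paths from $u$ to $v$, of the products of their coefficients, and $M_{vv}=1$.

For a rooted template, $\Theta$ contains all coefficient vectors. For a stationary template, let $A_l$ be the $n\times n$ matrix of coefficients at lag $l\ge0$. Then $\Theta$ contains the *stable* vectors, those with $\det(I-\sum_lA_lz^l)\ne0$ for all complex $|z|\le1$.

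The following notions are modelled on universal perturbation equivalence [7].

**Definition 1.** A query is *universally perturbation independent* (UI) if it is independent under $\mathbb P_\theta$ for all $\theta\in\Theta$. For $\varepsilon>0$, it is *$\varepsilon$-UI at* $\theta_0\in\Theta$ if it is independent for all $\theta\in\Theta$ within distance $\varepsilon$ of $\theta_0$. We call d-separation *complete* for a model if every UI query is d-separated.

The next lemma collects routine facts and is proved in Appendix A.

**Lemma 2.** *In every discrete or linear model, $\Theta$ is open and connected, and $\mathbb P_\theta$ is well defined. For each finite $O\subseteq V$, the vector $X_O$ has a positive mass function or a positive smooth density $p_\theta(x)$, which for fixed $x$ is real-analytic in $\theta$. Every d-separated query is UI.*

**Proposition 3.** *For all $\theta_0$ and $\varepsilon>0$, a query is UI if and only if it is $\varepsilon$-UI at $\theta_0$. If d-separation is complete, then the unfaithful parameters form a meagre set of Lebesgue measure zero.*

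*Proof.* Suppose that a query is not UI. Then some instance of (1) fails at some parameter. The difference of its two sides is a non-zero analytic function on a connected open set, so its zero set is closed and null [13]. This set contains every parameter that makes the query independent, and it contains no ball. This proves the first claim. The second follows by taking the union over the countably many queries that are not d-separated. ∎

**Remark 4.** Perturbations in [7] respect a prescribed support, whereas our tables range over all positive values. If deterministic tables are held fixed, sharing does create independences. Let $X$ and $X'$ be binary children of $W$ with a common table, and put $D=X\oplus X'$ and $Z=DX$. As in von Neumann's trick for unbiasing a coin, $Z$ is uniform given $D=1$ and $W$, and it is constant given $D=0$. Thus $Z$ is independent of $W$ given $D$. This fails in general if $X$ and $X'$ have separate tables. ◁

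## 4 Discrete networks

In Section 4.1, we construct networks in which all witnesses have the same sign. In Section 4.2, we apply them to shared parameters.

### 4.1 An explicit faithful network

Fix an ordered DAG and numbers $p_v,q_v>0$ with $p_v+q_v<1$. Independently mark each node $v$ as *on* with probability $p_v$, as *copy* with probability $q_v$, and as *off* otherwise. Set $Y_v=0$ if there is a directed path $u_0\to\dots\to u_k=v$, with $k\ge0$, in which $u_0$ is marked off and $u_1,\dots,u_k$ are marked copy. Set $Y_v=1$ otherwise.

We call $Y$ a *gate network*. A node marked copy takes the product of its parents' values, and $Y_u$ depends only on the marks of nodes up to $u$. Hence

$$\mathbb P\big(Y_v=1\mid (Y_u)_{u<v}\big)=p_v+q_v\prod_{u\in\mathrm{pa}(v)}Y_u .\tag{2}$$

**Theorem 5.** *Every gate network is faithful. More precisely, for every query $(\{a\},\{b\},C)$, the covariance*

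$$\mathrm{Cov}(Y_a,Y_b\mid Y_c=1\text{ for all }c\in C)$$

*is zero if the query is d-separated and strictly positive otherwise.*

*Proof sketch.* We remove the latest relevant node $v$ and use induction. If $v=b$, then (2) replaces $Y_b$ by the product of its parents. If $v\in C$, then (2) expresses the conditional law as a mixture of two others. One drops the condition on $v$, and the other moves it to all parents of $v$. The covariance of the mixture is a sum of three non-negative terms. An active walk that avoids $v$ makes the first term positive, and one that visits $v$ makes the third term positive. See Appendix B. ∎

### 4.2 Faithfulness under shared parameters

Theorem 5 puts no genericity condition on the $p_v$ and $q_v$, so they may all be equal. In a discrete model, let $\theta^*$ be the following parameter. A node takes the value 1 with probability $2/3$ if all its parents have the value 1, and with probability $1/3$ otherwise. The remaining probability is divided equally among its other values.

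**Theorem 6.** *In every discrete model, rooted or stationary, $\theta^*$ is faithful. A query is d-separated if and only if it is UI, if and only if it is $\varepsilon$-UI at any given parameter. The unfaithful parameters form a meagre set of measure zero.*

*Proof.* Take the gate network with $p_v=q_v=1/3$. Set $X_v=1$ if $Y_v=1$, and otherwise draw $X_v$ independently and uniformly from $\{2,\dots,d_v\}$. By (2), the law of $X$ is $\mathbb P_{\theta^*}$.

Suppose that $(A,B,C)$ is not d-separated, and let an active walk join $a\in A$ to $b\in B$. By Theorem 5, the events $X_a=1$ and $X_b=1$ are positively correlated given that $X_c=1$ for all $c\in C$. So the query is not independent under $\theta^*$. Together with Lemma 2, this shows that $\theta^*$ is faithful and that d-separation is complete. Proposition 3 gives the remaining claims. ∎

The theorem has a consequence for verification. In [1], the *stochastic trace* of a DBN records which of finitely many independence statements hold in each time slice, and the *structural trace* records the corresponding d-separations. Model checking the stochastic trace of a given DBN is shown there to be as hard as the Skolem problem. Model checking the structural trace against an LTL formula or a Büchi automaton is in PSPACE [1, Main result 4.1]. The two traces coincide for faithful parameters, which gives the following.

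**Corollary 7.** *Given a DBN template and an LTL formula or Büchi automaton over independence statements, either almost all parameters satisfy the specification or almost none do. Deciding which case holds is in PSPACE.*

## 5 Linear networks

We now apply the shortest-witness argument directly. Section 5.1 computes the first effect of a small perturbation. Sections 5.2 and 5.3 examine when this effect can cancel.

### 5.1 The contribution of shortest witnesses

Fix a linear model and a query $(\{a\},\{b\},C)$ that is not d-separated. Put $O=C\cup\{a,b\}$ and $\psi_o=(\log\rho_o)''$. Let $L$ be the least length of an active walk from $a$ to $b$, and let $\mathcal W$ be the set of such walks of length $L$. This set is finite, since every node of such a walk has a directed path of length at most $L$ to $O$.

For $w\in\mathcal W$, let $T(w)$ be its set of forks. Let $S(w)\subseteq O$ consist of its colliders and of those endpoints towards which an edge of $w$ points. Write $p_\varepsilon$ for the density of $X_O$ when all coefficients equal $\varepsilon$. This parameter lies in $\Theta$ for small $\varepsilon$.

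**Lemma 8.** *For each $x\in\mathbb R^O$, as $\varepsilon\to0$,*

$$\partial_a\partial_b\log p_\varepsilon(x)=\varepsilon^L\sum_{w\in\mathcal W}(-1)^{|S(w)\cap\{a,b\}|}\prod_{h\in T(w)}\sigma_h^2\prod_{o\in S(w)}\psi_o(x_o)+\mathcal O(\varepsilon^{L+1}).\tag{3}$$

*Proof sketch.* We integrate out the noise at unobserved nodes and expand the logarithm of the density. A term that survives both derivatives is a connected diagram joining $a$ to $b$, so it contains an active walk. Hence no term has order below $L$, and the terms of order $L$ are exactly the shortest walks. Their weights are computed one fork at a time. See Appendix C. ∎

If the query is independent, then (1) forces $\partial_a\partial_b\log p$ to vanish. Therefore *the query is not UI whenever the sum in (3) is non-zero for some $x$.* In that case, no query $(A,B,C)$ with $a\in A$ and $b\in B$ is UI either.

### 5.2 Non-Gaussian noise

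In Figure 1, the sum in (3) is $\psi(x_3)+\sigma^2\psi(x_0)\psi(x_2)$. It vanishes for Gaussian noise, where $\psi=-1/\sigma^2$. For other noise, the two walks contribute functions of different variables. This observation generalises.

**Theorem 9.** *In every linear model, rooted or stationary, whose regular noise densities are all non-Gaussian, d-separation is complete. The unfaithful parameters form a meagre set of measure zero.*

*Proof.* Let $(\{a\},\{b\},C)$ be a query that is not d-separated. The sum in (3) equals $F\big((\psi_o(x_o))_{o\in O}\big)$ for the multilinear polynomial

$$F(y)=\sum_{S\subseteq O}(-1)^{|S\cap\{a,b\}|}\Big(\sum_{w\in\mathcal W,\ S(w)=S}\ \prod_{h\in T(w)}\sigma_h^2\Big)\prod_{o\in S}y_o .$$

The inner sums have only positive terms and $\mathcal W\neq\emptyset$, so $F\ne0$.

If some $\psi_o$ were constant, then $\log\rho_o$ would be quadratic and $\rho_o$ would be Gaussian. Hence every $\psi_o$ takes at least two values. A non-zero multilinear polynomial cannot vanish on a product of two-element sets, so the sum in (3) is non-zero for some $x$. Thus d-separation is complete, and Proposition 3 applies. ∎

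### 5.3 Gaussian noise

Lemma 8 still gives two positive results. The first is the property called adjacency-faithfulness in [14].

**Proposition 10.** *Consider a linear model with Gaussian noise.*

1. *For almost all parameters, adjacent nodes are dependent given every finite set of other nodes.*
2. *If any two distinct parents of a common node are adjacent, then almost all parameters are faithful.*

*Proof.* If $a$ and $b$ are adjacent, then $\mathcal W$ consists of the edge between them, and its term in (3) is non-zero. The first claim follows as in the proof of Proposition 3.

Under the hypothesis of the second claim, any collider $u\to c\leftarrow u'$ can be bypassed: replace it by the edge between $u$ and $u'$, or by the single node $u$ if $u=u'$. Bypassing all colliders of an active walk gives a walk that avoids $C$, and this walk is strictly shorter if there was a collider. A shortest walk from $a$ to $b$ avoiding $C$ has no collider, by the same bypass, so it is active.

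It follows that no walk in $\mathcal W$ has a collider. Since $\psi_o=-1/\sigma_o^2$, every term of the sum in (3) is then positive. So d-separation is complete, and Proposition 3 applies. ∎

For a single stationary variable, the second condition is also necessary.

**Theorem 11.** *Let $\Gamma$ be a finite non-empty set of positive integers, and consider the stationary model $X_t=\sum_{l\in\Gamma}\theta_lX_{t-l}+N_t$ with Gaussian noise. If $\Gamma=\{d,2d,\dots,kd\}$ for some $d$ and $k$, then almost all parameters are faithful. Otherwise, d-separation is not complete and no parameter is faithful.*

*Proof.* The sets $\{d,2d,\dots,kd\}$ are exactly those closed under positive differences, as one sees by repeatedly subtracting the least element. For these sets, Proposition 10 applies.

Otherwise, choose $l>l'$ in $\Gamma$ with $g=l-l'\notin\Gamma$, and let $\theta$ be any stable parameter. Since $N_0$ is independent of the past, $X_0$ is independent of $X_{-g}$ given $(X_{-j})_{j\in\Gamma}$.

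The process is centred and Gaussian, and its covariances depend only on $|s-t|$. So $(X_{-t})_t$ has the same law as $(X_t)_t$. Hence $X_0$ is independent of $X_g$ given $(X_j)_{j\in\Gamma}$. However, the walk $0\to l\leftarrow g$ is active given $\Gamma$. ∎

Theorems 9 and 11 yield a dichotomy. If one regular density is used for all nodes, then almost all parameters are faithful on every template if and only if that density is not Gaussian.

**Remark 12.** The failure also occurs with lag one only. Consider the stationary Gaussian model

$$X_t=\alpha X_{t-1}+\beta W_{t-1}+N_t,\qquad W_t=\gamma U_{t-1}+N'_t,\qquad U_t=\delta X_{t-1}+N''_t.$$

Substitution gives $X_t=\alpha X_{t-1}+\beta\gamma\delta X_{t-3}+(N_t+\beta N'_{t-1}+\beta\gamma N''_{t-2})$, where the bracket is independent of the past of $X$. As above, $X_0$ is independent of $X_2$ given $X_1$ and $X_3$. Yet the walk $X_0\to U_1\to W_2\to X_3\leftarrow X_2$ is active. ◁

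## 6 Conclusion

Reusing parameters over time creates no independences beyond d-separation in discrete networks, or in linear networks with regular non-Gaussian noise. In both classes, almost every parameter is faithful to the whole infinite graph. For Gaussian autoregressions, which are widely used in practice, there are graphs on which faithfulness fails for every parameter.

Three questions remain. We have not characterised the multivariate Gaussian templates that admit faithful parameters. Theorem 9 uses analyticity and does not cover, for example, uniform or heavy-tailed noise. Finally, our results are qualitative, and lower bounds on the strength of the dependences would be needed for finite-sample guarantees.

## A Details of Section 3 – Perturbation independence problems

### A.1 Proof of Lemma 2

**Discrete models.** In the rooted case, the chain rule defines $\mathbb P_\theta$. Its finite marginals are positive and polynomial in $\theta$.

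In the stationary case, let $m$ be a positive multiple of $n$ such that $v-u\le m$ for every edge $u\to v$. Under any law that follows the tables, the consecutive blocks of $m$ variables form a Markov chain. Its transition matrix is positive and polynomial in $\theta$. The chain converges from every initial distribution to a unique stationary vector, so exactly one such law exists on $\mathbb Z$. The stationary vector is positive and is the unique solution of a linear system with polynomial coefficients. Hence it is analytic in $\theta$, and so are all finite marginals.

**Parameters of linear models.** Only the stationary case needs an argument. Stability is an open condition. Multiplying each $A_l$ with $l\geq 1$ by $s^l$, for $s\in[0,1]$, replaces $z$ by $sz$ and so preserves stability. At $s=0$, only the strictly triangular matrix $A_0$ remains, and it can be scaled to zero within $\Theta$. Thus $\Theta$ is connected.

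Each $M_{vu}$ is a polynomial in $\theta$, and it is an entry of a Taylor coefficient of $(I-\sum_lA_lz^l)^{-1}$. For all complex $\theta$ near a given stable parameter, this inverse is uniformly bounded on a disc of radius greater than 1. Cauchy's estimates give $|M_{vu}|\le K_1\gamma^{v-u}$ on this neighbourhood, with $\gamma<1$. In particular, the series defining $X_v$ converges almost surely.

**Densities of linear models.** Fix a finite $O$ and put $H=V\setminus O$. Call a directed path *hidden* if it has positive length and all its interior nodes lie in $H$. For $o\in O$ and $u\in V$, let $D_{ou}$ be the sum of the coefficient products over the hidden paths from $u$ to $o$. Splitting a path to $o$ at its last earlier node in $O$, if there is one, gives

$$M_{ov}=\mathbf 1[v=o]+\mathbf 1[v\in H]\,D_{ov}+\sum_{u\in O}D_{ou}M_{uv}.\tag{A.1}$$

Let $J=I-(D_{ou})_{o,u\in O}$, a triangular matrix with unit diagonal. By (A.1), we have $(JX_O)_o=N_o+\sum_{h\in H}D_{oh}N_h$. Conditioning on $(N_h)_{h\in H}$ shows that $X_O$ has the positive smooth density

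$$p_\theta(x)=f_\theta(Jx),\qquad f_\theta(r)=\mathbb E\prod_{o\in O}\rho_o\Big(r_o-\sum_{h\in H}D_{oh}N_h\Big).\tag{A.2}$$

**Analyticity.** Fix $x$ and $\theta_0\in\Theta$. By (A.1) and the bound on $M$, there are weights $w_h>0$ with $\sum_hw_h=1$ such that $|D_{oh}|\le K_2w_h$ on a complex neighbourhood of $\theta_0$. In the rooted case, this is immediate because only finitely many $D_{oh}$ are non-zero. The integrand of $p_\theta(x)$ in (A.2) is therefore almost surely holomorphic in $\theta$.

Given $\eta>0$, Cauchy's estimates yield $|D_{oh}(\theta)-D_{oh}(\theta_0)|\le\eta w_h$ on a smaller neighbourhood. Since $D_{oh}(\theta_0)$ is real, each argument of $\rho_o$ has imaginary part at most $K_3+\eta\sum_hw_h|N_h|$ in absolute value. By regularity and Jensen's inequality, the integrand is bounded in absolute value by

$$K_4\exp\Big(2K|O|\eta^2\big(\textstyle\sum_hw_h|N_h|\big)^2\Big)\le K_4\displaystyle\sum_hw_h\exp\big(2K|O|\eta^2N_h^2\big).$$

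For small $\eta$, the right-hand side is integrable, because there are finitely many noise laws and all are sub-Gaussian. So $p_\theta(x)$ is holomorphic near $\theta_0$.

**Soundness.** Let $(A,B,C)$ be d-separated and put $O=A\cup B\cup C$. The query remains d-separated in every induced subgraph containing $O$. In the rooted case, the nodes up to $\max O$ form a finite Bayesian network, and [20] applies.

In the stationary case, fix all variables below $-k$ to the constant 1 in a discrete model, or to 0 in a linear model. For large $k$, the nodes from $-k$ to $\max O$ then form a finite network in which (1) holds. As $k\to\infty$, the mass function or density of $X_O$ converges pointwise to $p_\theta$. For discrete models, this is the convergence of the block chain. For linear models, it is bounded convergence in (A.2). Hence (1) holds for $p_\theta$. ∎

## B Details of Section 4 – Discrete networks

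### B.1 Proof of Theorem 5

For a finite set $U$, put $Z_U=\prod_{u\in U}Y_u$. The event $Z_C=1$ has positive probability, since it occurs whenever all nodes of $C$ are marked on. Write $\mathbb E_C$ and $\mathrm{Cov}_C$ for expectation and covariance given this event. For a node $a$ and a finite set $P$, define

$$\delta_C(a,P)=\mathbb E_{C\cup P}[Y_a]-\mathbb E_C[Y_a].$$

By the definition of conditional expectation,

$$\mathrm{Cov}_C(Y_a,Z_P)=\mathbb E_C[Z_P]\,\delta_C(a,P),\qquad\text{where }\mathbb E_C[Z_P]>0.\tag{B.1}$$

We first show how to remove the latest node.

**Lemma 13.** *Let $P=\mathrm{pa}(v)$, and let $a$, $b$ and all elements of $C$ be smaller than $v$. Then there is $t\in(0,1)$ such that*

$$\mathrm{Cov}_C(Y_a,Y_v)=q_v\,\mathbb E_C[Z_P]\,\delta_C(a,P),\tag{B.2}$$

$$\mathrm{Cov}_{C\cup\{v\}}(Y_a,Y_b)=t\,\mathrm{Cov}_C(Y_a,Y_b)+(1-t)\,\mathrm{Cov}_{C\cup P}(Y_a,Y_b)+t(1-t)\,\delta_C(a,P)\,\delta_C(b,P).\tag{B.3}$$

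*Proof.* Let $g$ be a bounded function of the variables before $v$. By (2),

$$\mathbb E_C[gY_v]=p_v\,\mathbb E_C[g]+q_v\,\mathbb E_C[gZ_P].$$

Taking $g=Y_a$ and $g=1$ gives $\mathrm{Cov}_C(Y_a,Y_v)=q_v\mathrm{Cov}_C(Y_a,Z_P)$, and (B.1) yields (B.2).

Dividing the displayed identity by $\mathbb E_C[Y_v]$ gives

$$\mathbb E_{C\cup\{v\}}[g]=t\,\mathbb E_C[g]+(1-t)\,\mathbb E_{C\cup P}[g],\qquad t=\frac{p_v}{p_v+q_v\mathbb E_C[Z_P]}.$$

Equation (B.3) is the law of total covariance for this mixture. ∎

We use the following *truncation* when $V$ is not bounded below. Let $Y^{(k)}$ be obtained by marking all nodes below $-k$ as on. On the nodes from $-k$ onwards, this is the gate network of the induced subgraph. A path witnessing $Y_v=0$ is finite, so $Y^{(k)}_v\to Y_v$ for every outcome. Hence all finite marginals converge.

The next lemma is the analogue of the inequality in [4].

**Lemma 14.** *For all nodes $a,b$ and all finite $C$, we have $\mathrm{Cov}_C(Y_a,Y_b)\ge0$. Consequently, $\mathbb E_C[Y_a]$ is non-decreasing in $C$.*

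*Proof.* By truncation, we may assume that $V$ is bounded below. We prove by induction on $r$ that the inequality holds when $a$, $b$ and all elements of $C$ are at most $r$.

The inequality is trivial if $a=b$, $a\in C$ or $b\in C$. This covers the case $r=\min V$.

Assume the claim for $r-1$. By (B.1) with a singleton $P$, adding a node below $r$ to the conditioning set does not decrease the expectation of any $Y_a$ with $a<r$. Adding nodes one at a time shows that $\delta$ is non-negative when all its arguments lie below $r$.

Now let $a\ne b$ lie outside $C$. If $r\notin C\cup\{a,b\}$, the induction hypothesis applies directly. If $r\in\{a,b\}$, the claim follows from (B.2). If $r\in C$, all three terms of (B.3), applied to $C\setminus\{r\}$, are non-negative.

The monotonicity statement follows from (B.1) in the same way as above. ∎

By Lemma 14, $\delta_C(a,P)\ge\delta_C(a,\{u\})$ for each $u\in P$. With (B.1), this gives

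$$u\in P\ \text{ and }\ \mathrm{Cov}_C(Y_a,Y_u)>0\quad\Longrightarrow\quad\delta_C(a,P)>0.\tag{B.4}$$

**Lemma 15.** *If some walk from $a$ to $b$ is active given the finite set $C$, then $\mathrm{Cov}_C(Y_a,Y_b)>0$.*

*Proof.* If $a=b$, then $a\notin C$. Marking all of $C$ on, and marking $a$ either on or off, shows that both values of $Y_a$ have positive conditional probability. So its variance is positive.

Fix $l\in V$. We prove by induction on $r\ge l$ that the claim holds whenever the walk lies in $[l,r]$ and all elements of $C$ are at most $r$. For $r=l$, we have $a=b$. Let $r>l$ and $a\ne b$, and put $P=\mathrm{pa}(r)$. Every edge of the walk that is incident to $r$ points towards $r$.

*The node $r$ is not in $C$.* Then $r$ cannot occur in the interior of the walk, where it would be a collider. If it is not an endpoint either, the induction hypothesis applies.

Otherwise, assume by symmetry that $b=r$, and let $u\to r$ be the last edge. The position before $r$ is either the start of the walk or a non-collider, so $u\notin C$. Deleting the last edge therefore leaves an active walk from $a$ to $u$ within $[l,r-1]$. By induction and (B.4), we have $\delta_C(a,P)>0$. The claim follows from (B.2).

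*The node $r$ is in $C$.* Put $C'=C\setminus\{r\}$ and apply (B.3) to $C'$. All three terms are non-negative by Lemma 14. If the walk avoids $r$, it is active given $C'$, and the first term is positive by induction.

Otherwise, consider the part of the walk before its first visit to $r$. It ends in some $u\in P$, and $u\notin C$ as in the previous case. This part lies in $[l,r-1]$ and is active given $C'$. By induction and (B.4), we have $\delta_{C'}(a,P)>0$. The part after the last visit to $r$ similarly gives $\delta_{C'}(b,P)>0$. So the third term is positive. ∎

*Proof of Theorem 5.* Lemma 15 gives strict positivity, so every query that is not d-separated is dependent. A d-separated query satisfies (1) by [20] if $V$ is bounded below, and by truncation otherwise. In particular, its conditional covariance is zero. ∎

## C Details of Section 5 – Linear networks

### C.1 Proof of Lemma 8

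We use the notation of Appendix A, with all coefficients equal to $\varepsilon$. Thus $D_{ou}$ is the sum of $\varepsilon^{\text{length}}$ over the hidden paths from $u$ to $o$. In particular, $D_{ou}=\mathcal O(\varepsilon)$ and $Jx=x+\mathcal O(\varepsilon)$. The chain rule applied to (A.2) gives

$$\partial_a\partial_b\log p_\varepsilon(x)=\sum_{o,o'\in O}J_{oa}J_{o'b}\,(\partial_o\partial_{o'}\log f_\varepsilon)(Jx).\tag{C.1}$$

**Truncation.** Let $H_0$ be the finite set of nodes of $H$ that have a directed path of length at most $L$ to $O$. At most $\Delta^j$ directed paths of length $j$ end in a given node, so

$$\sum_{h\in H\setminus H_0}|D_{oh}|=\mathcal O(\varepsilon^{L+1}).$$

The densities $\rho_o$ have bounded derivatives, and the values $\mathbb E|N_h|$ are bounded. Restricting the sum in (A.2) to $H_0$ therefore changes $f_\varepsilon$ and its first two derivatives by $\mathcal O(\varepsilon^{L+1})$, uniformly in $r$. Near $x$, the function $f_\varepsilon$ is bounded away from zero for small $\varepsilon$, so the same estimate holds there for $\log f_\varepsilon$.

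For $\beta\in\mathbb R^{O\times H_0}$, define the smooth function

$$Q(\beta,r)=\log\mathbb E\prod_{o\in O}\rho_o\Big(r_o-\sum_{h\in H_0}\beta_{oh}N_h\Big).$$

For a multi-index $k\in\mathbb N^{O\times H_0}$, let $c_k(r)$ be the Taylor coefficient of $\beta^k$ at $\beta=0$. Taylor's theorem and (C.1) give

$$\partial_a\partial_b\log p_\varepsilon(x)=\sum_{o,o'\in O}\ \sum_{|k|\le L}J_{oa}J_{o'b}\,D^k\,(\partial_o\partial_{o'}c_k)(Jx)+\mathcal O(\varepsilon^{L+1}),\tag{C.2}$$

where $D^k=\prod_{u\in O,\,h\in H_0}D_{uh}^{k_{uh}}$. We view $k$ as a bipartite multigraph between $O$ and $H_0$.

**The Taylor coefficients.** We need two facts.

(i) *The function $\partial_o\partial_{o'}c_k$ is zero unless $o$ and $o'$ are joined by a path in $k$, possibly of length zero.*

To see this, set all entries of $\beta$ outside the support of $k$ to zero, which does not affect $c_k$. The expectation then factorises over the connected components of $k$, where isolated nodes count as components. So $Q$ is a sum of functions, each involving the variables $r_u$ of only one component. If $o$ and $o'$ lie in different components, its mixed derivative vanishes.

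(ii) *If $k$ is a simple path $o_0,h_1,o_1,\dots,h_m,o_m$ with $m\ge0$ and every edge has multiplicity one, then*

$$\partial_{o_0}\partial_{o_m}c_k(r)=\prod_{j=1}^m\sigma_{h_j}^2\prod_{j=0}^m\psi_{o_j}(r_{o_j}).$$

For $m=0$, this follows from $c_0=\sum_o\log\rho_o(r_o)$. Let $m\ge1$. Then $c_k$ is obtained by differentiating $Q$ once in each of the $2m$ entries of $\beta$ on the path, at $\beta=0$.

Let $Q_j$ be defined like $Q$, using only the nodes and edges of the subpath from $o_j$ to $o_m$. Then $Q_m=\log\rho_{o_m}(r_{o_m})$. When $\beta$ is supported on the path, $Q-Q_0$ does not depend on $\beta$. Write $s=\beta_{o_{j-1}h_j}$, $s'=\beta_{o_jh_j}$ and $N=N_{h_j}$, and let $e_{o_j}$ be the unit vector of $o_j$. We have

$$\exp Q_{j-1}(r)=\mathbb E\big[\rho_{o_{j-1}}(r_{o_{j-1}}-sN)\,\exp Q_j(r-s'Ne_{o_j})\big].$$

Since $\mathbb EN=0$, the first derivatives in $s$ and in $s'$ vanish at $s=s'=0$. Hence

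$$\partial_s\partial_{s'}Q_{j-1}\big|_{s=s'=0}=\sigma_{h_j}^2\,(\log\rho_{o_{j-1}})'(r_{o_{j-1}})\;\partial_{o_j}Q_j .$$

Applying this identity for $j=1,\dots,m$ yields

$$c_k(r)=\prod_{j=1}^m\sigma_{h_j}^2\cdot(\log\rho_{o_0})'(r_{o_0})\cdot\prod_{j=1}^{m-1}\psi_{o_j}(r_{o_j})\cdot(\log\rho_{o_m})'(r_{o_m}).$$

Differentiating in $r_{o_0}$ and $r_{o_m}$ proves (ii).

**No term is shorter than a witness.** Expand $J_{oa}$, $J_{o'b}$ and $D^k$ in (C.2) as sums over paths. Each of the finitely many resulting terms chooses

- a hidden path from $a$ to $o$, with sign $-1$, unless $o=a$;
- a hidden path from $b$ to $o'$, with sign $-1$, unless $o'=b$;
- a hidden path from $h$ to $u$ for each edge $(u,h)$ of $k$, counted with multiplicity.

The term carries the factor $\varepsilon^e$, where $e$ is the total length of the chosen paths.

By (i), for a non-zero term we can select a simple path $o=o_0,h_1,\dots,h_m,o_m=o'$ in $k$. Concatenating the corresponding directed paths gives a walk

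$$a\dashrightarrow o_0\dashleftarrow h_1\dashrightarrow o_1\dashleftarrow\cdots\dashleftarrow h_m\dashrightarrow o_m\dashleftarrow b\tag{C.3}$$

of length at most $e$. The first segment is absent if $o_0=a$, and the last is absent if $o_m=b$.

An interior position of this walk is a collider exactly when its node lies in $O$. If neither $a$ nor $b$ occurs in the interior, the walk is therefore active given $C$. Otherwise, the part from the last occurrence of $a$ to the next occurrence of $b$ is a strictly shorter active walk.

In either case, $e\ge L$. Equality requires that $k$ is exactly the selected simple path, with all multiplicities one, and that the walk (C.3) belongs to $\mathcal W$.

**Each shortest witness occurs once.** Conversely, let $w\in\mathcal W$. By minimality, neither $a$ nor $b$ occurs in its interior. No node occurs twice as a collider or twice as a fork, since removing the part between the two occurrences would leave a shorter active walk. All interior non-colliders lie in $H$.

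The set $S(w)$ is non-empty. Indeed, if $w$ has no collider and its first edge points away from $a$, then it is a directed path into $b$. List $S(w)$ as $o_0,\dots,o_m$ in the order of the walk.

Between consecutive entries, the walk has no collider and points into both ends. It therefore has exactly one fork $h_j$ there, and $h_j\in H_0$. If $o_0\ne a$, the initial part is a directed path from $a$ to $o_0$. The same holds for $b$ and $o_m$. So $w$ has a unique decomposition of the form (C.3), and it corresponds to exactly one term with $e=L$.

In this decomposition, $o_0=a$ exactly when $a\in S(w)$, and $o_m=b$ exactly when $b\in S(w)$. The sign of the term is therefore

$$(-1)^{2-|S(w)\cap\{a,b\}|}=(-1)^{|S(w)\cap\{a,b\}|}.$$

By (ii) and $Jx=x+\mathcal O(\varepsilon)$, its remaining factor is

$$\varepsilon^L\prod_{h\in T(w)}\sigma_h^2\prod_{o\in S(w)}\psi_o(x_o)+\mathcal O(\varepsilon^{L+1}).$$

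Summing over $\mathcal W$ gives (3). ∎
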